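# Entropy, Transinformation and Word Distribution of Context-Free Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study long strings generated by an arbitrary weighted context-free grammar, ambiguous or not. Their word distribution converges along residue classes of the length, and the block entropies of every limit satisfy $H_n=hn+g\sqrt n+O(\log n)$. The exponent $1/2$, which has been fitted to literary texts, is therefore the only power-law correction that such a grammar can produce. The error term is optimal, and $g>0$ on an open set of weights. For primitive grammars the transinformation equals $cn^{-3}+O(n^{-4})$. Both laws come from the criticality of long derivation trees, which arises without tuning.

## 1. Introduction

Sentences, programs and folded RNA molecules are written as lines of letters, but their parts are nested. Nesting links letters at large distances, so it should be visible in the entropies $H_n$ of long words. The standard model of nesting is a context-free grammar.

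Ebeling, Pöschel and Albrecht [1] estimated $H_n$ for books and music. For *Moby Dick* they fitted a square-root law, as Hilberg [2] had done for Shannon's data, and for a Beethoven sonata a logarithmic law. They compared these laws with those of dynamical systems at critical points. Their data stopped below $n=30$ and allowed any exponent between $0.4$ and $0.6$. This leaves open which sources obey a square-root law, and why the exponent should be $1/2$. Three later lines of work bear on the question.

1. *Designed sources.* Dębowski [3] constructed stationary processes with power-law entropy scaling. The exponent is a free parameter of these constructions.

2. *Bracket systems.* Counting unmatched brackets produces a square root in particular solvable models. One is the balanced measure on the Dyck shift, whose word probabilities are explicit [4]. Others are the coloured Motzkin chain [5] and a pushdown automaton at zero drift [6], where the square root appears in the entanglement. In these models the string displays its own nesting.

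3. *Hierarchical models.* Lin and Tegmark [7] obtained power-law pair correlations from trees of fixed depth, with an exponent that depends on the rules. Sivan et al. [8] analysed the subextensive entropy of randomly split trees. These results do not give the block entropies of strings generated by a general grammar.

Here we determine the entropy scaling for all context-free grammars, up to a logarithmic error. To our knowledge no such result was available. The main difficulty is ambiguity: a string may have exponentially many derivations, and there are then no visible brackets to count.

We use the infinite tree seen from a random leaf, an idea of Aldous [9] that Stufler [10] extended to several types. We then reveal word boundaries at logarithmic cost in entropy, a device familiar from channels with synchronization errors [11]. Applied at a stopping time, this device gives the precise error term.

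## 2. Entropy Measures for Context-Free Sequences

A *source* is a stationary sequence $(X_i)_{i\in\mathbb Z}$ over $\lambda$ letters. Logarithms are natural, and $\langle\cdot\rangle$ denotes expectation. We consider

1. the transinformation at distance $n$, $I(n)=I(X_0;X_n)$;
2. the block entropy $H_n=H(X_1\dots X_n)$;
3. the uncertainty $h_n=H_{n+1}-H_n$, which decreases to the entropy rate $h$;
4. the excess $E_n=H_n-nh=I(X_{\le0};X_1\dots X_n)$.

Three elementary inequalities will be used. For any discrete variable $Y$,
$$|I(U;U')-I(U;U'\mid Y)|\le H(Y).\tag{1}$$
If $Y$ is a nonnegative integer, comparison with the weights $1/(2(1+y)^2)$ and Jensen's inequality give
$$H(Y)\le 2\langle\log(1+Y)\rangle+\log2\le 6\log\big(1+\langle Y^{1/3}\rangle\big)+\log 2.\tag{2}$$
If $Y$ is a random word over $m$ symbols, then
$$H(Y)\le(\langle|Y|\rangle+1)\log(m+1).\tag{3}$$

A *grammar* consists of a finite set $\mathcal N$ of types, a start type $S$, and nonnegative weights $w(A\to BC)$ and $w(A\to a)$. Capitals denote types and $a$ denotes a letter. This is Chomsky normal form, to which weighted grammars can be converted without changing the weights of nonempty words [12].

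A derivation tree $t$ is an ordered binary tree with a type at every node and a letter at every leaf. Its weight $w(t)$ is the product of its rule weights, $|t|$ is its number of leaves, and its *yield* is the string of its letters. Let $Z_A(L)$ be the total weight of the trees with root $A$ and $L$ leaves.

The random text of length $L$ is the yield of a tree with root $S$ and $L$ leaves, drawn with probability $w(t)/Z_S(L)$. This covers sentences of a probabilistic grammar conditioned on their length, and uniformly random words of an unambiguous language. Let $p_L(u)$ be the expected number of occurrences of the word $u$ in this text, divided by $L$.

We call a grammar *primitive* if every type can be derived from every type and $Z_A(L)>0$ for all $A$ and all large $L$. Grammars with strictly positive weights are primitive.

The scaling hypothesis in [1] is $H_n=hn+gn^{\mu_0}(\log n)^{\mu_1}+\text{const}$, with unknown exponents. Our results are as follows.

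**Theorem 1.** *For every grammar there is an integer $d\ge1$ with the following property. On each residue class modulo $d$ that contains infinitely many $L$ with $Z_S(L)>0$, all frequencies $p_L(u)$ converge. The limits define a source, and this source satisfies*
$$H_n=hn+g\sqrt n+O(\log n)\tag{4}$$
*for some $g\ge0$. If $h=0$, then $g=0$.*

**Theorem 2.** *For a primitive grammar one may take $d=1$, and $I(n)=cn^{-3}+O(n^{-4})$ for some $c\ge0$.*

**Theorem 3.** *Let $\lambda\ge3$.*

*(a) There is a grammar whose source satisfies*
$$H_n=n\log\big(2\sqrt{\lambda-1}\big)+\sqrt{2/\pi}\,\log(\lambda-1)\,\sqrt n-\tfrac12\log n+O(1).$$

*(b) For a suitable set of types, $g>0$ on a nonempty open set of strictly positive weights.*

## 3. Word Distributions and Mutual Information for Long Generated Strings

**Critical sources.** A grammar $q$ is *probabilistic* if the weights of each type sum to one. It then generates a multitype Galton–Watson tree. Put
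$$M_{AB}=\sum_C[q(A\to BC)+q(A\to CB)],\qquad e^a_A=q(A\to a),\qquad e=\sum_ae^a.$$
For general weights define
$$F_w(z,y)_A=z\sum_aw(A\to a)+\sum_{B,C}w(A\to BC)y_By_C.$$
Any positive solution of $\zeta=F_w(\rho,\zeta)$ gives a probabilistic grammar
$$q(A\to BC)=w(A\to BC)\frac{\zeta_B\zeta_C}{\zeta_A},\qquad q(A\to a)=\frac{\rho\,w(A\to a)}{\zeta_A}.\tag{5}$$
For a tree with root $A$ we have $q(t)=w(t)\rho^{|t|}/\zeta_A$, so $q$ and $w$ generate the same random texts. The matrix $M$ of $q$ is similar to $\partial_yF_w(\rho,\zeta)$.

A probabilistic grammar $q$ and a row vector $\nu$ form a *critical pair* if

(i) the trees of $q$ are almost surely finite;

(ii) $\nu>0$, $\nu M=\nu$ and $\nu\cdot e=1$;

(iii) the stochastic matrix $P(B,A)=\nu_AM_{AB}/\nu_B$ has exactly one recurrent class $\mathcal R$.

Such a pair defines an infinite tree, grown upwards from a leaf $o$. The leaf has type $A_0=A$ and letter $X_0=a$ with probability $\nu_Ae^a_A$. Its ancestors form the *spine* and have types $A_1,A_2,\dots$. A spine node of type $B$ receives a parent of type $A$ and

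- a right sibling of type $C$ with probability $\nu_Aq(A\to BC)/\nu_B$, or
- a left sibling of type $C$ with probability $\nu_Aq(A\to CB)/\nu_B$.

The $k$th *step* $\xi_k$ records $A_k$, the side and $C$. Given the steps, the siblings carry independent $q$-trees.

Let $V_k$ be the yield of the $k$th sibling if it lies on the left, and the empty word otherwise. Define $W_k$ in the same way for the right. The leaves then read
$$\dots V_2V_1\,X_0\,W_1W_2\dots\tag{6}$$
When this sequence is stationary, as it will be in every case below, we call it a *critical source*.

The step probabilities telescope. For a tree $t$ with root $A$ and a specified leaf,
$$\Pr(\text{$t$ is the subtree of a spine node, with $o$ at the specified leaf})=\nu_Aq(t).\tag{7}$$
These probabilities determine the law of the infinite tree.

**The limiting word distribution.** We need the following theorem of Banderier and Drmota [13]. Let $y=\Phi(z,y)$ be a polynomial system with nonnegative coefficients, with $\Phi(0,0)=0$ and $\partial_y\Phi(0,0)=0$. Then there is a modulus $d$ such that, on each residue class, the $L$th coefficient of each component of the power series solution is either eventually zero or asymptotic to $cL^\alpha\rho^{-L}$. The constants $c,\rho>0$ and $\alpha$ may depend on the component and the class.

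**Proposition 4.** *The limits in Theorem 1 exist. Each is a finite mixture of critical sources and at most one further source, whose excess $E_n$ is bounded.*

*Proof. Step 1: ratios.* A *context* is a derivation tree with one subtree replaced by a typed hole. Let $G_A(L)$ be the weight of the contexts with root $S$, a hole of type $A$, and $L$ letters. Let $G_{AB}$ be the convolution of $G_A$ and $Z_B$.

The generating functions satisfy $Z=F_w(z,Z)$ and
$$G_B=\mathbf 1_{B=S}+\sum_{A,C}G_A\,[w(A\to BC)+w(A\to CB)]\,Z_C.$$
Hence $Z_A$, $zG_A$ and $zG_{AB}=(zG_A)Z_B$ solve a system of the required kind. Take a common modulus $d$, and a class on which $Z_S(L)\sim cL^\alpha\rho^{-L}$. For $G=G_A$ or $G=G_{AB}$ and fixed $\ell$, it follows that
$$\frac{G(L-\ell)}{L\,Z_S(L)}\longrightarrow\rho^\ell\,\phi_G(\ell\bmod d),\qquad \phi_G\in[0,\infty].\tag{8}$$
We use (8) only inside probabilities, where infinite values cannot occur.

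*Step 2: the local limit.* Mark a uniformly chosen leaf $o$. Pass to a subsequence along which the law of every finite neighbourhood of $o$ converges. The limiting marked tree has three properties.

- The leaf $o$ has infinitely many ancestors, because at most $2^r$ leaves lie within distance $r$ of the root.
- Every leaf has a predecessor and a successor at finite distance, because the distances between consecutive leaves sum to less than $4L$. Moving the mark to the next leaf preserves the law. The letters thus form a source, whose word probabilities are the limits of $p_L$.
- No node has infinite subtrees below both children. Indeed, at most $L/m$ nodes have more than $m$ leaves below each child, and each such node is within distance $r$ of at most $3\cdot2^r$ leaves.

Conditioning on an event that does not depend on the position of the mark preserves stationarity.

*Step 3: finite subtrees.* Let $t$ be a finite tree with root $A$. The probability that $t$ occurs as a subtree with $o$ at a specified leaf is $w(t)G_A(L-|t|)/(LZ_S(L))$. Call its limit $D(t)$.

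Refine the type of every finite subtree by its size modulo $d$. Then (8) gives $D(t)=\phi_Aw(t)\rho^{|t|}$, where $A$ is now the refined root type. Retain the types that are roots of some tree with $D(t)>0$. Every subtree of such a tree also has positive $D$.

A tree with $L$ leaves has $2L-1$ nodes, so $\sum_tD(t)\le2$. Hence $\zeta_A=\sum_tw(t)\rho^{|t|}$, summed over trees with root $A$, is finite for every retained type. Formula (5) gives a grammar $q$ satisfying (i), and
$$D(t)=\nu_Aq(t),\qquad \nu_A=\phi_A\zeta_A.$$
If we also require the $m$th ancestor of the root of $t$ to have a finite subtree, the probability becomes $(\nu M^m)_Aq(t)$. Therefore $\nu M^m$ decreases to a vector $\nu^\infty$ with $\nu^\infty M=\nu^\infty$.

*Step 4: all subtrees are finite.* On this event the probabilities in (7) equal $\nu^\infty_Aq(t)$. The spine types therefore form a finite Markov chain as constructed above. The recurrent class that absorbs this chain does not depend on the mark, since any two spines merge.

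Condition on one such class, and let $f(A)$ be the probability of absorption in it from $A$. The vector $\nu^\infty_A$ is replaced by a multiple of $\nu^\infty_Af(A)$, which is again fixed by $M$. Deleting its zero entries leaves a critical pair. We obtain finitely many critical sources.

*Step 5: some subtree is infinite.* Suppose this event has positive probability. On it, the nodes with infinite subtrees form a line $(u_i)_{i\in\mathbb Z}$, indexed upwards, where $u_0$ is the lowest such ancestor of $o$. Each $u_i$ has one finite side tree $T_i$.

By Step 3, the marked tree $T_0$ equals a given marked $t$ with probability $\delta_Aq(t)$, where $\delta=\nu-\nu M$. Summing gives $\sum_A\delta_A\langle|t|\rangle_A\le1$. A Galton–Watson tree with bounded offspring and finite mean size is subcritical on its reachable types, so its size has a finite second moment. Thus
$$\langle|T_0|\rangle\propto\sum_A\delta_A\langle|t|^2\rangle_A<\infty,$$
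and the marked tree $T_0$ has finite entropy by (3).

Now take a marked context $c$ with $\ell$ letters, root $A$ and hole $B$, in the original types. The probability that it occurs at $o$ with more than $m$ leaves in its hole is
$$\frac{w(c)}{LZ_S(L)}\Big[G_{AB}(L-\ell)-\sum_{j\le m}G_A(L-\ell-j)Z_B(j)\Big].$$
Let $L\to\infty$ and then $m\to\infty$. By (8), the probability that $c$ occurs with an infinite subtree in its hole has the form
$$w(c)\,\rho^\ell\,\psi(A,B,\ell\bmod d).\tag{9}$$

Apply this to the context between $u_N$ and $u_{-N-1}$. Cut it at $u_0$ and $u_{-1}$ into an upper part $c^+$, a marked middle part $c^0$, and a lower part $c^-$. By (9), $c^+$ and $c^-$ are independent given $c^0$, $A$, $B$ and their two sizes modulo $d$. Hence
$$I(c^+;c^-\mid c^0)\le2\log(d|\mathcal N|)\quad\text{for all }N.$$
Given $c^0$, one of $X_{\le0}$ and $X_{\ge1}$ is determined by the upper half of the line with its side trees, and the other by the lower half. Letting $N\to\infty$ and using (1), this component satisfies $E_n\le H(c^0)+2\log(d|\mathcal N|)<\infty$.

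The probabilities in Steps 4 and 5 determine the limit and do not depend on the subsequence. Convergence therefore holds along the whole residue class. ∎

**Generating functions.** Fix a critical pair. The eigenvalue $1$ of $M$ is simple, because $M$ is similar to the transpose of $P$. Let $Mv=v$ and $\nu\cdot v=1$. Then $(\nu_Av_A)$ is the stationary law of $P$, so $v$ is positive on $\mathcal R$ and zero elsewhere. Put
$$\beta=\sum_{A,B,C}\nu_Aq(A\to BC)v_Bv_C,\qquad y_A(z)=\langle z^{|t|}\rangle_A,\qquad \kappa=\max_A\langle|t|^{1/3}\rangle_A.$$
For $i,j\in\{0,1\}$ define
$$M_{ij}(z)_{AB}=\sum_C\big[q(A\to CB)\,y_C(z)^i+q(A\to BC)\,y_C(z)^j\big].$$
Call a function *regular* if near $z=1$ it is a convergent power series in $\sqrt{1-z}$.

**Lemma 5.** *We have $\beta>0$ and $\kappa<\infty$. The vector $y$ is regular, and for $i+j\ge1$,*
$$y=\mathbf 1-v\sqrt{(1-z)/\beta}+O(1-z),\qquad (I-M_{ij}(z))^{-1}=\frac{v\,\nu}{(i+j)\sqrt{\beta(1-z)}}+\text{regular}.\tag{10}$$

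*Proof.* If $\beta=0$, no rule has both children in $\mathcal R$. The restriction of $M$ to $\mathcal R$ is then irreducible and substochastic with eigenvalue $1$, hence stochastic. Every node with type in $\mathcal R$ has a child with type in $\mathcal R$, contrary to (i).

Put $x=\mathbf 1-y$ and $Q_A(x)=\sum_{B,C}q(A\to BC)x_Bx_C$. The equation $y=F_q(z,y)$ and its product with $\nu$ read
$$(I-M)x=(1-z)e-Q(x),\qquad 1-z=\nu\cdot Q(x).\tag{11}$$
Write $x=sv+x'$ with $\nu\cdot x'=0$. The matrix $I-M$ is invertible on this hyperplane, and $e$ is transversal to it. By the implicit function theorem, the solutions near $(z,x)=(1,0)$ form one analytic curve, with
$$x'=O(s^2),\qquad z=1-\beta s^2+O(s^3).\tag{12}$$
By (i), $x(z)\downarrow0$ as $z\uparrow1$. Inverting (12) gives the expansion of $y$.

By first-order perturbation, the eigenvalue of $M_{ij}$ near $1$ is
$$1-\nu(M-M_{ij})v+O(s^2)=1-(i+j)\beta s+O(s^2).$$
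Its spectral projection is $v\nu+O(s)$. This proves (10).

Finally, choose a rule $A\to BC$ of positive probability with $B,C\in\mathcal R$. Every type $A'$ can be derived from both $B$ and $C$. Hence $x_B,x_C\ge\varepsilon x_{A'}$ on $[0,1]$, where $\varepsilon>0$ is a product of rule probabilities. By (11),
$$\nu_Aq(A\to BC)\,\varepsilon^2x_{A'}(z)^2\le1-z.\tag{13}$$
Taking $z=1-1/\ell$ gives $\Pr(|t|\ge\ell)=O(\ell^{-1/2})$, so $\kappa<\infty$. ∎

These generating functions are algebraic. Their coefficients can therefore be estimated term by term from the Puiseux expansions at their dominant singularities [14, Ch. VII].

**Proof of Theorem 2.** By the Drmota–Lalley–Woods theorem [14, §VII.6], the series $\sum_LZ_A(L)z^L$ have a common radius $\rho$ and finite values $\zeta_A$ there, and $\partial_yF_w(\rho,\zeta)$ has spectral radius $1$. By (5), we may assume that the grammar is a primitive probabilistic grammar $q$ whose matrix $M$ has spectral radius $1$. Its trees are finite by the extinction theorem for critical branching processes. With its normalized left Perron vector $\nu$ it forms a critical pair.

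For $|z|=1$ and $z\ne1$, primitivity gives $|y_A(z)|<1$. Each $M_{ij}(z)$ with $i+j\ge1$ then has spectral radius below $1$. The implicit function theorem shows that $y$ and the resolvents in (10) are analytic at $z$. Thus $1$ is the only dominant singularity.

Since $G_A$ has generating function $[(I-M_{11})^{-1}]_{SA}$, formula (10) gives
$$Z_S(L)\sim\frac{v_S}{2\sqrt{\pi\beta}}L^{-3/2},\qquad G_A(L)\sim\frac{v_S\nu_A}{2\sqrt{\pi\beta}}L^{-1/2}.$$
Hence $D(t)=\nu_Aq(t)$ along all lengths. The limit is the critical source of $(q,\nu)$.

The letter probabilities are $p_a=\nu\cdot e^a$. Define
$$r^a=(I-M_{01})^{-1}(e^a-p_ae),\qquad l^a=(I-M_{10})^{-1}(e^a-p_ae).$$
The entry $r^a_B$ is the expected sum, over the leaves of a tree with root $B$, of the centred indicator of $a$ multiplied by $z^{\#\text{leaves to the right}}$. The entry $l^a_B$ counts leaves to the left instead. Splitting at the lowest common ancestor of leaves $0$ and $n$, and using (7), we get
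$$\sum_{n\ge1}\big[\Pr(X_0=a,X_n=b)-p_ap_b\big]z^n=z\sum_{A,B,C}\nu_Aq(A\to BC)\,r^a_B\,l^b_C.\tag{14}$$

Because $\nu\cdot(e^a-p_ae)=0$, the poles in (10) cancel and (14) is regular. Its coefficients are therefore $c_{ab}n^{-3/2}+O(n^{-5/2})$. Expanding the logarithm in $I(n)$ proves the theorem, with $c=\sum c_{ab}^2/(2p_ap_b)$ summed over the letters that occur. ∎

The exponent $3$ is attained. Take types $\pm1$ and $0<\theta<1$. With probability $1/2$ a node emits its own sign. Otherwise it has two children, each independently keeping its sign with probability $(1+\theta)/2$. Here $y=1-\sqrt{1-z}$, and (14) gives
$$\sum_{n\ge1}\langle X_0X_n\rangle z^n=\frac{z\theta^2}{\big(2(1-\theta)+\theta\sqrt{1-z}\big)^2},\qquad c=\frac{\theta^6}{128\pi(1-\theta)^6}.$$
In contrast with the fixed-depth trees of [7], the parameter changes only the amplitude.

## 4. Analysis of the Square-Root Scaling

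Fix a critical pair. For $j\le k$ write $V_{j,k}=V_k\dots V_{j+1}$ and $W_{j,k}=W_{j+1}\dots W_k$. These are plain concatenations, with no boundaries marked. For the spine started at $A_0=A$, put
$$J_k(A)=I(V_{0,k};W_{0,k}).$$
Given the steps, the left and right words are independent. If $\tau$ is a stopping time of the steps alone, (3) therefore gives
$$I(V_{0,\tau};W_{0,\tau})\le H(\xi_1\dots\xi_\tau)=O(1+\langle\tau\rangle).\tag{15}$$

The sibling trees can have infinite mean size, but revealing their total length costs only logarithmic entropy. This makes the information almost additive.

**Lemma 6.** *Let $N\ge2$, and let $\tau\le N$ be a stopping time of the sequence $(\xi_k,V_k,W_k)$. For any initial law,*
$$I(V_{0,N};W_{0,N})=I(V_{0,\tau};W_{0,\tau})+\langle J_{N-\tau}(A_\tau)\rangle+O(\log N).$$
*The constant depends only on $|\mathcal N|$ and $\kappa$.*

*Proof.* Put $Y=(\tau,A_\tau,|V_{0,\tau}|,|W_{0,\tau}|)$. Subadditivity of the cube root gives $\langle|V_{0,\tau}|^{1/3}\rangle\le\kappa N$, and likewise for $W$. By (2), $H(Y)=O(\log N)$.

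Given $Y$, the word $V_{0,N}$ is equivalent to the pair $(V_{0,\tau},V_{\tau,N})$, and likewise for $W$. By the strong Markov property, $(V_{\tau,N},W_{\tau,N})$ is conditionally independent of $(V_{0,\tau},W_{0,\tau})$. It is distributed as $N-\tau$ fresh steps from $A_\tau$. Thus
$$I(V_{0,N};W_{0,N}\mid Y)=I(V_{0,\tau};W_{0,\tau}\mid Y)+\langle J_{N-\tau}(A_\tau)\rangle.$$
Apply (1) on both sides. ∎

**Lemma 7.** *There is $\gamma\ge0$ such that, for every $A$,*
$$|J_k(A)-\gamma k|\le c_0\log(k+2).\tag{16}$$
*The constant $c_0$ depends only on $|\mathcal N|$, $\kappa$ and a bound on the mean hitting times of one fixed type $A^*\in\mathcal R$.*

*Proof.* Lemma 6 with $\tau=N-m$, together with (15), gives
$$J_N(A)=J_{N-m}(A)+O(m+\log N).$$
Next let $\tau$ be the minimum of $N$ and the hitting time of $A^*$. Its mean is bounded. Lemma 6, (15) and the last estimate give
$$J_N(A)=\langle J_{N-\tau}(A^*)\rangle+O(\log N)=J_N(A^*)+O(\log N).$$

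Put $j_k=J_k(A^*)$. Cutting at a deterministic time now yields
$$j_{k+l}=j_k+j_l+O(\log(k+l)).$$
Summing the errors over successive doublings shows that $f(k)=\lim_m2^{-m}j_{2^mk}$ exists and differs from $j_k$ by $O(\log(k+2))$. Passing to the limit in the last display gives $f(k+l)=f(k)+f(l)$. Hence $f(k)=\gamma k$. ∎

Thus $\gamma$ is the information carried per spine step, whether or not the steps can be recovered from the letters. The number of steps needed to produce the next $n$ letters is
$$K_n=\min\{k:|W_{0,k}|\ge n\}.$$

**Lemma 8.** *From every initial type, $\langle K_n\rangle=2\sqrt{n/(\pi\beta)}+O(1)$ and $\langle K_n^2\rangle=O(n)$.*

*Proof.* Start at $B$. Summing over spine paths and using (10),
$$U(z):=\sum_{k\ge0}\big\langle z^{|W_{0,k}|}\big\rangle=\sum_A\frac{\nu_A}{\nu_B}\big[(I-M_{01}(z))^{-1}\big]_{AB}=\frac1{\sqrt{\beta(1-z)}}+\text{regular}.$$
The series converges for $0\le z<1$. Indeed, near $1$ the spectral radius of $M_{01}(z)$ is the perturbed eigenvalue found in Lemma 5, which is below $1$.

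The mean $\langle K_n\rangle=\sum_k\Pr(|W_{0,k}|<n)$ is the coefficient of $z^{n-1}$ in $U(z)/(1-z)$. The singularity at $1$ contributes $2\sqrt{n/(\pi\beta)}+O(1)$. Since $|U(z)|\le U(|z|)$, any other singularity on the unit circle has exponent at least $-1/2$ and contributes $O(n^{-1/2})$.

For the second moment, the Markov property gives
$$\langle K_n^2\rangle\le2\sum_{k\ge0}\langle(K_n-k)^+\rangle\le2\sum_{k\ge0}\Pr(K_n>k)\max_A\langle K_n\rangle_A=O(n).\qquad∎$$

**Proposition 9.** *Every critical source satisfies (4) with*
$$g=\frac{2\gamma}{\sqrt{\pi\beta}}.\tag{17}$$

*Proof.* Put $N=n^2$ and $\tau=\min(K_n,N)$. By Lemma 8,
$$\langle\tau\rangle=\langle K_n\rangle+O(1),\qquad \Pr(K_n>N)=O(n^{-3}).$$
Insert (16) on both sides of Lemma 6. Conditioning on $A_0$ costs only a constant by (1), so
$$\gamma N=I(V_{0,\tau};W_{0,\tau})+\gamma\langle N-\tau\rangle+O(\log n).$$
Therefore
$$I(V_{0,\tau};W_{0,\tau})=\gamma\langle K_n\rangle+O(\log n).\tag{18}$$

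It remains to compare this information with $E_n$. Let
$$Y=\big(X_0,\ \tau,\ \xi_\tau,\ |V_{0,\tau}|,\ |W_{0,\tau-1}|,\ \mathbf 1_{K_n\le N}\big).$$
As before, $H(Y)=O(\log n)$.

Fix a value of $Y$ for which $K_n=k\le N$. Step $k$ has a right sibling, so $V_k$ is empty. The only constraint on $W_k$, besides its root type, is the lower bound $|W_k|\ge n-|W_{0,k-1}|$, which is fixed by $Y$. The three objects
$$(V_{0,k-1},W_{0,k-1}),\qquad W_k,\qquad \dots V_{k+2}V_{k+1}$$
are therefore conditionally independent.

By (6), the past $X_{\le0}$ is equivalent, given $Y$, to $V_{0,k-1}$ and the third object. The word $X_1\dots X_n$ consists of $W_{0,k-1}$ and a prefix of $W_k$. Hence, for this value of $Y$, both $I(X_{\le0};X_1\dots X_n)$ and $I(V_{0,\tau};W_{0,\tau})$ reduce to the same quantity, the conditional information between $V_{0,k-1}$ and $W_{0,k-1}$.

For values of $Y$ with $K_n>N$ we have $|W_{0,\tau}|<n$, so both conditional informations are at most $n\log(\lambda+1)$. These values contribute $O(n^{-2})$ in total. By (1),
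$$E_n=I(V_{0,\tau};W_{0,\tau})+O(\log n).$$
Now apply (18) and Lemma 8. ∎

**Proof of Theorem 1.** The block entropy of a finite mixture differs from the weighted mean of the components' block entropies by at most the entropy of the weights. Propositions 4 and 9 therefore give (4).

If $h=0$, every component has entropy rate zero. Consider a critical component. Let $\mathcal E$ be the event that leaves $0,\dots,\ell-1$ are exactly the leaves of a subtree with root type $A$. By (7), it has positive probability whenever $A$ can produce $\ell$ letters. Given $\mathcal E$, this subtree is a $q$-tree conditioned on its size, independent of the rest of the tree. Hence
$$0=\ell h=H(X_0\dots X_{\ell-1}\mid X_{<0})\ge\Pr(\mathcal E)\,H(X_0\dots X_{\ell-1}\mid\mathcal E).$$
Each type thus has at most one yield of each length.

The word $V_{0,k}$ is a prefix of the yield of the $k$th spine node. It is therefore determined by $A_k$, $|V_{0,k}|$ and $|W_{0,k}|$, and has entropy $O(\log k)$ by (2). This forces $\gamma=0$, and so $g=0$. ∎

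Two consequences concern quantities used in measurements. The information between adjacent blocks is
$$2H_n-H_{2n}=(2-\sqrt2)\,g\sqrt n+O(\log n).$$
Also, $h_n$ lies between the difference quotients of $H$ over $[n,n+m]$ and $[n-m,n]$. Taking $m\approx n^{3/4}\sqrt{\log n}$ gives
$$h_n=h+\frac g{2\sqrt n}+O\big(n^{-3/4}\sqrt{\log n}\big).$$

We finish with the examples, which show that neither correction term in (4) can be dropped.

**Proof of Theorem 3(a).** Consider the words that vanish under repeated deletion of two equal adjacent letters. They are the closed walks on the $\lambda$-regular tree. Decomposition at first returns gives the unambiguous grammar
$$S\to\epsilon\mid aT_aaS,\qquad T_a\to\epsilon\mid bT_bbT_a\quad(b\ne a).$$
With unit weights, the text is uniform among such words of even length $L$.

Let $\omega_m(k)$ count the walks of length $m$ between two given vertices at distance $k$, and put $\eta=\lambda/(\lambda-2)\in(1,3]$. For fixed $k$ and $m\equiv k\pmod2$, the local limit theorem on the tree [15] states that
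$$\omega_m(k)\sim c_\lambda\,(1+k/\eta)(\lambda-1)^{-k/2}\big(2\sqrt{\lambda-1}\big)^m m^{-3/2}.$$
The language is closed under cyclic rotation, so a window has the same law at every position. A word $u$ of length $n$ that reduces to length $k$ thus has limiting probability
$$p(u)=\lim_L\frac{\omega_{L-n}(k)}{\omega_L(0)}=\big(2\sqrt{\lambda-1}\big)^{-n}(\lambda-1)^{-k/2}(1+k/\eta).\tag{19}$$

Let $R_n$ be the reduced length of $X_1\dots X_n$. Then
$$H_n=n\log\big(2\sqrt{\lambda-1}\big)+\tfrac12\log(\lambda-1)\langle R_n\rangle-\langle\log(1+R_n/\eta)\rangle.\tag{20}$$
By (19), $R_n$ is a Markov chain with steps $\pm1$. It moves up surely from $0$, and with probability $\frac12+\frac1{2(k+\eta)}$ from $k\ge1$.

Let $B_n$ be the chain started at $0$ that moves up with probability $\frac12+\frac1{2(k+1)}$. Drive both chains by the same uniform variables. Since $1<\eta\le3$, induction gives $B_n-R_n\in\{0,2\}$.

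By Pitman's theorem [16], $B_n$ has the law of $2\max_{j\le n}\Sigma_j-\Sigma_n$, where $\Sigma$ is a simple random walk. Hence $\langle R_n\rangle=2\sqrt{2n/\pi}+O(1)$. Moreover, $B_n$ stochastically dominates $|\Sigma_n|$, whose point probabilities are $O(n^{-1/2})$. This gives the lower bound, and Jensen's inequality the upper bound, in
$$\langle\log(1+R_n/\eta)\rangle=\tfrac12\log n+O(1).$$
Substitution in (20) proves the claim. ∎

**Proof of Theorem 3(b).** By part (a) and Propositions 4 and 9, some critical pair $(q_0,\nu_0)$ has $\gamma>0$. We show that all strictly positive weights $w$ close enough to $q_0$ have $g>0$.

The implicit function argument in Lemma 5 applies with $w$ as an extra parameter. The solutions of $y=F_w(z,y)$ near $(1,\mathbf 1)$ form a curve $(z_w(s),y_w(s))$, analytic in $w$ and $s$. By (12), $z_w'$ has a zero $s_w$ that tends to $0$ as $w\to q_0$. There $y_w'(s_w)$ is a nonzero fixed vector of $\partial_yF_w$.

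Applying (5) at this point gives a positive probabilistic grammar $q_w\to q_0$ whose mean matrix has eigenvalue $1$. At $q_0$ this eigenvalue is simple and equals the spectral radius. By continuity it is also the spectral radius at $q_w$, and $\nu_w\to\nu_0$. By the proof of Theorem 2, the source of $w$ is the critical source of $(q_w,\nu_w)$.

Near $q_0$, the bound (13) on $\kappa$ is uniform, and the mean hitting times of $A^*$ stay bounded. One constant $c_0$ therefore serves in (16) for all these pairs. Choose $k$ with $J_k(A^*)>c_0\log(k+2)$ at $q_0$.

Each probability of a pair of words $(V_{0,k},W_{0,k})$ is continuous in $(q,\nu)$, and mutual information is lower semicontinuous. The strict inequality thus persists near $q_0$. Then (16) gives $\gamma>0$, and (17) gives $g>0$. ∎

## 5. Conclusions

For context-free sources the scaling hypothesis of [1] has only two outcomes. Either the excess entropy is $g\sqrt n+O(\log n)$ with $g>0$, or it is $O(\log n)$. The first case is stable under perturbation of the weights. It occurs even for grammars that give positive weight to every parse of every string.

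The analogy with critical systems also takes a precise form. Every component with unbounded excess entropy is generated by a critical branching process. A word of length $n$ involves on average about $2\sqrt{n/(\pi\beta)}$ spine steps, and each carries information $\gamma$. For primitive grammars the transinformation is nevertheless $O(n^{-3})$, so weak pair correlations are compatible with a square-root entropy law. The linear term, neglected in the fits of [1], must be present whenever $g>0$.

These are asymptotic theorems about grammars, and they do not establish a law for natural language. Some recent estimates for text give exponents above $1/2$ [17, 18]. If such an exponent persisted at all scales, Theorem 1 would exclude every context-free model of the kind studied here, whatever its size or weights. Data on a finite range cannot decide this, because the constants depend on the grammar. We also leave open a criterion for $g>0$ in terms of the rules, and whether $g=0$ forces the excess entropy to be bounded.
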